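\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\calclayout

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\del}{\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bsl}{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\rmIm}{Im}
\DeclareMathOperator{\rmRe}{Re}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Multiple SLE with and without collisions]{Three phases of multiple SLE driven by Dyson's Brownian motions with and without collisions}
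\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multiple Loewner equation driven by $N$ Dyson's Brownian motions of diffusivity $\kappa$ and inverse temperature $\beta$. Katori and Koshida showed that it generates continuous curves when $\beta=8/\kappa$, $\kappa\leq 8$ and the initial points are distinct, and left open the cases of colliding particles and of coinciding initial points. We remove all of these restrictions. For every $\kappa>0$, every $\beta\geq 0$ and every initial configuration, the solution is generated for all times by $N$ transient continuous curves of Hausdorff dimension $\min\{2,1+\kappa/8\}$. The curves are (i) simple when $\kappa\in(0,4]$, in which case two of them meet exactly when their driving particles collide, (ii) intersecting when $\kappa\in(4,8)$, and (iii) space-filling when $\kappa\geq 8$.
\end{abstract}

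\maketitle

\section{Introduction}
\subsection{Backgrounds}
The Schramm--Loewner evolution SLE$(\kappa)$ \cite{Sch00} is the Loewner chain in the upper half plane $\bH$ driven by $\sqrt{\kappa}$ times a Brownian motion. It is generated by a transient continuous curve, which is simple for $\kappa\leq4$, self-intersecting for $4<\kappa<8$ and space-filling for $\kappa\geq8$ \cite{RS05,LSW04}. The dimension of the curve is $\min\{2,1+\kappa/8\}$ \cite{Bef08}.

To grow $N$ curves simultaneously, one solves the multiple Loewner equation
\begin{equation}\label{eq:Loewner}
\frac{d}{dt}g_t(z)=\sum_{i=1}^N\frac{2}{g_t(z)-X^{(i)}_t},\qquad g_0(z)=z,
\end{equation}
for continuous real processes $X^{(1)},\dots,X^{(N)}$. Let $\tau_z$ be the lifetime of the solution starting at $z$; we say that $z$ is \emph{swallowed} at time $\tau_z$. Put $K_t=\{z\in\bH:\tau_z\leq t\}$ and $\bH_t=\bH\bsl K_t$. Then $g_t$ maps $\bH_t$ conformally onto $\bH$, and we write $f_t=g_t^{-1}$. The study of critical interfaces leads to Dyson's Brownian motions of parameter $\beta=8/\kappa$ as driving processes \cite{Car03,BBK05}.

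Whether the hulls $K_t$ are generated by curves is not apparent from \eqref{eq:Loewner}. Katori and Koshida \cite[Theorem 1.3]{KK21} obtained the curves, their transience and the three phases for $\beta=8/\kappa$, $\kappa\leq 8$ and distinct initial points, using flow lines of the Gaussian free field. They left two cases open. One is $\kappa>8$, where the particles collide. The other is that of coinciding initial points, which occurs in the hydrodynamic limit studied in \cite{HK18}. Moreover, their coupling ties $\beta$ to $\kappa$.

Later work has compared \eqref{eq:Loewner} with other formulations of multiple SLE for $\kappa\leq4$ \cite{HWY23}, and has established transience for the radial analogue with simple curves \cite{HPW25,AHP26}. Recently Andraus, Hufnagel, Ma{\l}ecki and Margarint \cite{AHMM26} used symmetric polynomials to study the flow of real points up to the first collision. For $\beta=8/\kappa\geq1$ they showed that a fixed real point is swallowed if and only if $\kappa>4$. We know of no earlier result on the existence of the curves at or after a collision.

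\subsection{Problem setting}
Let $\bW=\{\bm{x}\in\bR^N:x_1<\dots<x_N\}$. Fix $\kappa>0$, $\beta\geq0$ and $\bm{x}\in\ol{\bW}$. For $\beta>0$, let $\bm{X}=(X^{(1)},\dots,X^{(N)})$ be the $\ol{\bW}$-valued solution of
\begin{equation}\label{eq:Dyson}
dX^{(i)}_t=\sqrt{\kappa}\,dB^{(i)}_t+\sum_{j\neq i}\frac{a\,dt}{X^{(i)}_t-X^{(j)}_t},\qquad \bm{X}_0=\bm{x},\qquad a:=\frac{\kappa\beta}{2},
\end{equation}
where the $B^{(i)}$ are independent standard Brownian motions. This is Dyson's model of parameter $\beta$ run at speed $\kappa$, and the choice $\beta=8/\kappa$ corresponds to $a=4$. For $\beta=0$, let $\bm{X}$ be the increasing rearrangement of the processes $x_i+\sqrt\kappa B^{(i)}$. When $N\geq2$, collisions occur at positive times if and only if $\beta<1$.

Our main result covers the whole range of parameters.

\begin{thm}\label{thm:main}
Let $N\geq1$, $\kappa>0$, $\beta\geq0$ and $\bm{x}\in\ol{\bW}$. Almost surely, for every $i$, the limit
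\[
\eta^{(i)}(t)=\lim_{y\downarrow0}f_t\big(X^{(i)}_t+\ii y\big)
\]
exists for all $t\geq0$, and $\eta^{(i)}$ is a continuous curve of Hausdorff dimension $\min\{2,1+\kappa/8\}$ with $\lim_{t\to\infty}|\eta^{(i)}(t)|=\infty$. For all $t$, the domain $\bH_t$ is the unbounded component of $\bH\bsl\bigcup_i\eta^{(i)}[0,t]$. In addition, the following hold almost surely.
\begin{enumerate}
\item If $\kappa\in(0,4]$, the curves are simple and $\eta^{(i)}(0,\infty)\subset\bH$. For $i\neq j$ and $s,t>0$,
\[
\eta^{(i)}(s)=\eta^{(j)}(t)\quad\Longleftrightarrow\quad s=t\ \text{ and }\ X^{(i)}_t=X^{(j)}_t.
\]
\item If $\kappa\in(4,8)$, then $\dist(0,\bH_t)\to\infty$ and every curve intersects itself. The sets $\eta^{(i)}\cap\eta^{(i+1)}$ for $1\leq i<N$, $\eta^{(1)}\cap\bR$ and $\eta^{(N)}\cap\bR$ are unbounded. If $x_i\neq x_j$ for all $j\neq i$, then $\eta^{(i)}$ hits $\bR\bsl\{x_i\}$.
\item If $\kappa\geq8$, the assertions of (2) remain true and $\bigcup_i\eta^{(i)}[0,\infty)=\ol{\bH}$.
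\end{enumerate}
\end{thm}

\begin{rem}
The three phases do not depend on $\beta$, but the simple phase splits at $\beta=1$. For $\kappa\leq4$ and $\beta\geq1$, the sets $\eta^{(i)}(0,\infty)$ are disjoint. For $\kappa\leq 4$ and $\beta<1$, any two neighbouring curves meet tip to tip on an unbounded set, and no other two curves meet at positive times. See (D2) in Sect.~\ref{sect:Dyson}.
\end{rem}

\subsection{Strategy}
We take the theory of a single SLE curve as given and do not use the Gaussian free field. The proof has three steps.

\subsubsection*{Step 1}
We first construct the curves.

\begin{prop}\label{prop:curves}
Almost surely, the limits $\eta^{(i)}(t)$ exist and are continuous in $t\geq0$. For every $t$, the map $f_t$ extends continuously to $\ol{\bH}$, and $\bH_t$ is the unbounded component of $\bH\bsl\bigcup_i\eta^{(i)}[0,t]$. Each curve has dimension $\min\{2,1+\kappa/8\}$ and is not constant on any interval. If $\kappa\geq8$, then $K_t\subset\bigcup_i\eta^{(i)}[0,t]$.
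\end{prop}

An isolated particle grows a piece of SLE$(\kappa)$ up to a change of measure, and three particles never meet at a positive time. The difficulty is therefore a colliding pair. Its collision times form a Cantor set, and the comparison with SLE$(\kappa)$ says nothing at those times. We control them by an integrated estimate on conformal radii (Lemma~\ref{lem:energy}). For $\kappa>4$ it expresses that a point near the real line tends to be swallowed by one particle before the two collide. This effect does not degenerate at $\kappa=8$.

\subsubsection*{Step 2}
For $\kappa\leq4$, we exhibit a weighted sum of logarithmic distance ratios that is a local supermartingale for every $\beta$. Its quadratic variation controls the distance from the curves to the real line up to infinite time. This gives the following.

\begin{prop}\label{prop:simple}
If $\kappa\leq4$, then almost surely $|\eta^{(i)}(t)|\to\infty$ for all $i$, and (1) of Theorem~\ref{thm:main} holds.
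\end{prop}

\subsubsection*{Step 3}
For $\kappa>4$, a support argument and a zero-one law for the chain started at $\bm{x}=\bm{0}$ give the following.

\begin{prop}\label{prop:swallow}
If $\kappa>4$, then almost surely the assertions in (2) of Theorem~\ref{thm:main} hold.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given the three propositions, only transience for $\kappa>4$ and the last assertion of (3) remain. Transience follows from $\eta^{(i)}(t)\in\ol{\bH_t}$ and $\dist(0,\bH_t)\to\infty$. The latter also gives $\bigcup_tK_t=\bH$, so for $\kappa\geq8$ the union of the curves contains $\bH$. By transience this union is closed.
\end{proof}

Several ingredients are adapted from earlier work. Lemma~\ref{lem:traced}, the use of scaling to prove transience, and the one-point martingale behind Lemma~\ref{lem:dim} come from Rohde and Schramm \cite{RS05} in the case $N=1$. Lemma~\ref{lem:single} is the usual coordinate change for Loewner chains; compare \cite{LSW03,HL21,HWY23}. Estimating $f_t'$ through conformal radii along the forward flow is the approach of Yuan \cite{Yua21} to SLE$(\kappa)$, $\kappa\neq8$. The cancellation of the singular drift in symmetric observables is also exploited in \cite{AHMM26}.

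\subsection*{Organization}
Sect.~\ref{sect:prelim} collects deterministic lemmas and known results. Sect.~\ref{sect:local} contains the local analysis and the proof of Proposition~\ref{prop:curves}. Propositions~\ref{prop:simple} and~\ref{prop:swallow} are proved in Sect.~\ref{sect:phases}.

\section{Preliminaries}\label{sect:prelim}
\subsection{Complex analysis}
In this subsection the driving functions are arbitrary continuous functions, and we call their values \emph{particles}. We write $D(z,r)$ for the open disc of centre $z$ and radius $r$. For $s\leq t$, let $K_{s,t}$ and $f_{s,t}$ be the hull and the inverse map of the chain restarted at time $s$, so that $f_t=f_s\circ f_{s,t}$. Equation \eqref{eq:Loewner} also makes sense for a real point $x$ different from the particles. For $t<\tau_x$, a neighbourhood of $x$ is disjoint from $K_t$, and $g_t$ extends analytically to it. Set
\[
\omega(s,t)=\sqrt{t-s}+\max_i\sup_{u,v\in[s,t]}|X^{(i)}_u-X^{(i)}_v|,\qquad C_0=7N.
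\]

\begin{lem}\label{lem:move}
A trajectory of \eqref{eq:Loewner} in $\ol{\bH}$, defined on a subinterval of $[s,t]$, has diameter at most $6N\omega(s,t)$. Consequently:
\begin{enumerate}
\item $|f_{s,t}(w)-w|\leq C_0\omega(s,t)$ for all $w\in\bH$;
\item if $\tau_z<\infty$, then $g_u(z)\to X^{(i)}_{\tau_z}$ as $u\uparrow\tau_z$ for some $i$;
\item a point swallowed by time $t$ in the chain restarted at $s$ is within distance $C_0\omega(s,t)$ of some $X^{(i)}_s$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\omega=\omega(s,t)$. Outside the $N$ discs $D(X^{(i)}_s,2\omega)$ the speed is at most $2N/\omega$, so the part of the trajectory outside them has length at most $2N\omega$. Its projection onto any line is therefore an interval of length at most $2N\omega+4N\omega$. Applied to short intervals, this shows that $g_u(z)$ converges as $u\uparrow\tau_z$. The limit is a particle, since otherwise the solution could be continued. Assertions (1) and (3) follow.
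\end{proof}

\begin{defn}
The chain is \emph{traced on $[s,t]$} if, for every $i$, the limit
\[
\eta^{(i)}_s(u)=\lim_{y\downarrow0}f_{s,u}\big(X^{(i)}_u+\ii y\big)
\]
exists for all $u\in[s,t]$ and is continuous in $u$.
\end{defn}

\begin{lem}\label{lem:traced}
Suppose that the chain is traced on $[0,t]$. Then $\bH_t$ is the unbounded component of $\bH\bsl\bigcup_i\eta^{(i)}[0,t]$, and $f_t$ extends continuously to $\ol{\bH}$. Every $\zeta\in\bH\cap\bigcup_i\eta^{(i)}[0,t]$ equals $\eta^{(i)}(\tau_\zeta)$ for some $i$.
\end{lem}
\begin{proof}
Let $\zeta\in\bH\cap\del\bH_t$ and $\tau=\tau_\zeta\leq t$, and choose $i$ such that $g_u(\zeta)\to X^{(i)}_\tau$. For $u<\tau$, the map $g_u$ is continuous at $\zeta$, and $|g_\tau-g_u|\leq C_0\omega(u,\tau)$ on $\bH_\tau$. Hence
\begin{equation}\label{eq:tip}
g_\tau(z)\to X^{(i)}_\tau\qquad\text{as }z\to\zeta\text{ in }\bH_\tau.
\end{equation}
If $\zeta$ is the endpoint of a segment in $\bH_t$, then $f_\tau$ has the asymptotic value $\zeta$ at $X^{(i)}_\tau$, and Lindel\"of's theorem gives $\zeta=\eta^{(i)}(\tau)$. Such points are dense in $\bH\cap\del\bH_t$, as one sees by taking boundary points nearest to points of $\bH_t$. So $\bH\cap\del\bH_t$ lies on the curves. The curves avoid $\bH_t$ because $\eta^{(i)}(u)\in\del\bH_u$. This proves the first assertion.

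The union of $\bR$ and the curves is closed and locally connected, contains $\del\bH_t$ and avoids $\bH_t$. Thus $f_t$ extends continuously \cite[Theorem 2.1]{Pom92}, and so does $f_u$ for $u\leq t$. Finally, a point $\zeta\in\bH$ on the curves lies in $\del\bH_u$ for some $u\leq t$. Now \eqref{eq:tip} and the continuity of $f_\tau$ give $\zeta=\eta^{(i)}(\tau_\zeta)$.
\end{proof}

\begin{lem}\label{lem:glue}
The chain is traced on $[s,t]$ in each of the following cases:
\begin{enumerate}
\item it is traced on $[s,u]$ and on $[u,t]$ for some $u\in(s,t)$;
\item it is traced on $[s_n,t]$ for a sequence $s_n\downarrow s$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (1), $f_{s,u}$ is continuous on $\ol{\bH}$ by Lemma~\ref{lem:traced}, so $\eta^{(i)}_s=f_{s,u}\circ\eta^{(i)}_u$ on $[u,t]$. In case (2), Lemma~\ref{lem:move} gives $|f_{s,v}-f_{s_n\wedge v,v}|\leq C_0\omega(s,s_n)$ on $\bH$ for all $v\in[s,t]$. The existence of the limits and their continuity both pass to uniform limits.
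\end{proof}

\subsection{Dyson's Brownian motions}\label{sect:Dyson}
We use the following facts, which are elementary for $\beta=0$.
\begin{enumerate}
\item[(D1)] For $\beta>0$ and every $\bm{x}\in\ol{\bW}$, the system \eqref{eq:Dyson} has a unique strong solution, with locally integrable drift \cite{CL97,Dem09}. The process $\bm{X}$ is strong Markov and satisfies Brownian scaling.
\item[(D2)] Three particles never meet at a positive time \cite{CL07}. If $\beta\geq1$, two particles never meet at a positive time \cite{CL97}. If $\beta<1$, any two neighbours meet at arbitrarily large times, since their gap is dominated by a multiple of a Bessel process of dimension $1+\beta$.
\item[(D3)] For $t>0$, the law of $\bm{X}_t$ has a density on $\bW$. If $\bm{x}=\bm{0}$, the density is proportional to $e^{-|\bm{y}|^2/(2\kappa t)}\prod_{i<j}(y_j-y_i)^\beta$, and so is positive. This follows by identifying $\bm{X}/\sqrt\kappa$ with a radial Dunkl process \cite{RV98,Dem09}.
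\item[(D4)] For every $n\geq1$, $\bE|\bm{X}_t-\bm{X}_s|^{2n}\leq C_n|t-s|^n$ uniformly in $\bm{x}$. In particular, $\bm{X}$ is locally H\"older continuous of every order less than $1/2$.
\end{enumerate}
To see (D4), note that for $\bm{y}\in\ol{\bW}$ the drift of $|\bm{X}_t-\bm{y}|^2$ is
\[
N\kappa+2a\sum_{i<j}\Big(1-\frac{y_j-y_i}{X^{(j)}_t-X^{(i)}_t}\Big)\leq N\kappa+aN(N-1).
\]
Take $\bm{y}=\bm{X}_s$, apply It\^o's formula to powers, and use induction on $n$.

When $\beta=0$, we apply It\^o's formula only to functions that are symmetric in any particles that may collide. We can then work with the unordered Brownian motions, that is, with \eqref{eq:Dyson} for $a=0$.

\subsection{A single SLE curve}
The following hold almost surely for SLE$(\kappa)$ started at $0$, for every $t>0$. Statements about a finite time follow from those about the whole curve by scaling.
\begin{enumerate}
\item[(S1)] The chain is traced on $[0,t]$ (\cite{RS05} for $\kappa\neq8$ and \cite{LSW04} for $\kappa=8$). We call its curve $\gamma$.
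\item[(S2)] The set $\gamma[0,t]\cap\bH$ has dimension $\min\{2,1+\kappa/8\}$ \cite{Bef08}.
\item[(S3)] If $\kappa>4$, then $\gamma[0,t]$ has double points and hits $\bR\bsl\{0\}$, and $\dist(0,\bH_t)>0$. If $\kappa\geq8$, then $K_t\subset\gamma[0,t]$. See \cite[Sects.~6 and 7]{RS05} and \cite{LSW04}.
\end{enumerate}

\section{Construction of the curves}\label{sect:local}
For $\rho>0$, define the stopping time
\[
T=T_\rho=\inf\{t:\omega(0,t)\geq\rho/(100C_0)\}\in(0,\rho^2].
\]
Up to time $T$, particles and trajectories move by at most $\rho/100$, and $K_t$ lies within distance $\rho/100$ of $\{x_1,\dots,x_N\}$. We call an index $i$ \emph{$\rho$-isolated} if $|x_j-x_i|\geq\rho$ for all $j\neq i$. We call a pair $(i,i+1)$ \emph{$\rho$-isolated} if $x_{i+1}-x_i\leq\rho/10$ and $|x_j-x_i|\geq\rho$ for all $j\neq i,i+1$. Unless they are declared random, constants depend only on $N,\kappa,\beta,\rho$ and on parameters fixed in the course of a proof.

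\subsection{An isolated particle}
\begin{lem}\label{lem:single}
Let $i$ be $\rho$-isolated, and put $L_t=K_t\cap D(x_i,\rho/2)$. On an extension of the probability space there are a measure $\widetilde\bP$ equivalent to $\bP$ with $\widetilde\bE[(d\bP/d\widetilde\bP)^2]\leq C$, an SLE$(\kappa)$ curve $\gamma$ from $x_i$ under $\widetilde\bP$, and a continuous time change $\sigma$ with $\sigma(t)\geq t/4$, with the following property. For $t\leq T$, the set $L_t$ is the hull of $\gamma$ at time $\sigma(t)$, and $\eta^{(i)}(t)$ exists and equals $\gamma(\sigma(t))$.
\end{lem}
\begin{proof}
Let $h_t:\bH\bsl L_t\to\bH$ be the conformal map with $h_t(z)-z\to0$ at infinity. Put $\sigma(t)=\hcap(L_t)/2$, where $\hcap$ is the half-plane capacity, and $\psi_t=h_t\circ f_t$. Since $|h_t(z)-z|\leq3\rho/100$ \cite[Sect.~3.4]{Law05}, we have $|\psi_t(w)-w|\leq\rho/25$. The map $\psi_t$ sends $\bH$ onto $\bH\bsl h_t(K_t\bsl L_t)$, so it extends by reflection to a univalent map on $D(x_i,\rho/2)$. By Cauchy's estimates, on $D(x_i,\rho/4)$ we have $|\psi_t'-1|\leq1/2$ and $|\psi''_t|\leq C$. Set $W_t=\psi_t(X^{(i)}_t)$.

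By Lemma~\ref{lem:move}, the set $h_s(L_t\bsl L_s)=\psi_s(g_s(L_t\bsl L_s))$ lies within distance $2C_0\omega(s,t)$ of $W_s$. The expansion of the map removing a small hull \cite[Proposition 3.46]{Law05} gives, as $t-s\downarrow0$,
\begin{equation}\label{eq:increment}
h_t(z)-h_s(z)=(\sigma(t)-\sigma(s))\Big(\frac{2}{h_s(z)-W_s}+o(1)\Big).
\end{equation}
Combine this with $\del_tf_t(w)=-f_t'(w)\sum_j2/(w-X^{(j)}_t)$. Uniformly on the circle $|w-x_i|=\rho/4$, we get
\begin{align*}
\psi_t(w)-\psi_s(w)={}&(\sigma(t)-\sigma(s))\Big(\frac{2}{\psi_s(w)-W_s}+o(1)\Big)\\
&-(t-s)\Big(\sum_j\frac{2\psi_s'(w)}{w-X^{(j)}_s}+o(1)\Big).
\end{align*}
The left side is holomorphic inside the circle, so its contour integral vanishes. Taking residues gives $\sigma'(t)=\psi_t'(X^{(i)}_t)^2\geq1/4$. It follows that $\psi_t$ is $C^1$ in $t$ with bounded derivative on the circle, and hence inside it. By \eqref{eq:increment}, after the time change $\sigma$ the maps $h_t$ form the Loewner chain driven by $W$.

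The drift of $X^{(i)}$ is bounded up to time $T$. So It\^o's formula gives
\[
dW_t=\psi_t'(X^{(i)}_t)\sqrt\kappa\,\big(dB^{(i)}_t+b_t\,dt\big),\qquad |b_t|\leq C.
\]
Girsanov's theorem provides $\widetilde\bP$, under which $W\circ\sigma^{-1}-x_i$ is $\sqrt\kappa$ times a stopped Brownian motion. Continue this Brownian motion independently and let $\gamma$ be its SLE curve. By (S1) and Lemma~\ref{lem:traced}, $h_t^{-1}$ is continuous on $\ol{\bH}$. Since $f_t=h_t^{-1}\circ\psi_t$, we obtain $\eta^{(i)}(t)=h_t^{-1}(W_t)=\gamma(\sigma(t))$.
\end{proof}

\subsection{A boundary observable}
The next computation is used both for a colliding pair and in Sect.~\ref{sect:simple}. Set $x_0=-\infty$ and $x_{N+1}=\infty$. Let $x_m<x<x_{m+1}$ and $u_j=g_t(x)-X^{(j)}_t$. Define
\[
\lambda=\begin{cases}1,&a\leq4,\\ a/2,&a>4,\end{cases}\qquad
c_j=\begin{cases}\lambda^{m-j},&j\leq m,\\ \lambda^{j-m-1},&j>m,\end{cases}\qquad e_j=c_j\sgn u_j.
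\]
On each side of $g_t(x)$, the more distant particles carry the larger weights.

\begin{lem}\label{lem:boundary}
Let $\kappa\leq4$ and $\Phi_t(x)=g_t'(x)\sum_jc_j/|u_j|$. For $t<\tau_x$,
\[
d\Phi_t(x)=g_t'(x)\Big(\sqrt\kappa\sum_j\frac{e_j}{u_j^2}\,dB^{(j)}_t+\Psi(u_1,\dots,u_N)\,dt\Big),
\]
where $\Psi\leq0$ whenever $u_1>\dots>u_m>0>u_{m+1}>\dots>u_N$.
\end{lem}
\begin{proof}
We have $d\log g_t'(x)=-2\sum_ku_k^{-2}dt$ and
\[
du_j=-\sqrt\kappa\,dB^{(j)}_t+\Big(\sum_k\frac2{u_k}+\sum_{k\neq j}\frac{a}{u_j-u_k}\Big)dt.
\]
It\^o's formula gives the stated form, with $\Psi=(\kappa-4)\sum_jc_j|u_j|^{-3}+\sum_{j<k}\Psi_{jk}$ and
\[
\Psi_{jk}=-\frac{2(e_j+e_k)(u_j+u_k)}{u_j^2u_k^2}-a\,\frac{e_ju_j^{-2}-e_ku_k^{-2}}{u_j-u_k}.
\]
Consider two particles at distances $u,v$ from $g_t(x)$, with weights $c,c'$. If they are on the same side and $u<v$, then $c'\geq\lambda c$, and so
\[
\Psi_{jk}\leq\big(ac-2(c+c')\big)\frac{u+v}{u^2v^2}\leq0.
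\]
If they are on opposite sides, then
\[
u^2v^2(u+v)\Psi_{jk}=2(c-c')(v^2-u^2)-a(cv^2+c'u^2).
\]
This is nonpositive if $c=c'$. Otherwise $a>4$, and it is at most $(2-a)(cv^2+c'u^2)\leq0$.
\end{proof}

\subsection{A colliding pair: conformal radii}
In Sects.~3.3--3.5 we assume that $\beta<1$ and that the pair $(i,i+1)$ is $\rho$-isolated. For $z\in O:=\bH\cap D(x_i,\rho/2)$ and $t<T\wedge\tau_z$, put
\begin{gather*}
Z_1=g_t(z)-X^{(i)}_t,\qquad Z_2=g_t(z)-X^{(i+1)}_t,\qquad u_k=\rmRe Z_k,\qquad Y=\rmIm g_t(z),\\
R=\min_k|Z_k|,\qquad \ol R=\max_k|Z_k|,\qquad \Lambda=\sum_{k}|Z_k|^{-2},\qquad \Upsilon=\frac{Y}{|g_t'(z)|}.
\end{gather*}
The quantity $\Upsilon=\Upsilon_t(z)$ is half the conformal radius of $\bH_t$ at $z$, and it decreases in $t$. The other particles stay at distance at least $\rho/4$ from $g_t(z)$ and from the pair. Therefore
\begin{equation}\label{eq:pair}
\begin{aligned}
dZ_k&=-\sqrt\kappa\,dB^{(i+k-1)}_t+\Big(\frac2{Z_1}+\frac2{Z_2}+\frac{(-1)^{k-1}a}{u_1-u_2}+O(1)\Big)dt,\\
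d\log Y&=(-2\Lambda+O(1))\,dt,\qquad d\log\Upsilon=\Big(-4\sum_k\frac{Y^2}{|Z_k|^4}+O(1)\Big)dt.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:energy}
Let $V=Y/R^3$ if $\kappa\leq4$, and $V=\ol R^{\,-2}$ if $\kappa>4$. There are $\delta\in(0,1)$ and $p\geq1$ such that the area integral
\[
\cE_t=\int_{O\cap\bH_t}Y^{-\delta}\,\Upsilon^p\,V\,d^2z
\]
satisfies $\bE\int_0^T\cE_t\,dt<\infty$.
\end{lem}
\begin{proof}
Without the $O(1)$ terms, the generator of $(u_1,u_2,Y)$ is
\[
\cL=\frac\kappa2(\del_1^2+\del_2^2)+\rmRe\Big(\frac2{Z_1}+\frac2{Z_2}\Big)(\del_1+\del_2)+a\,\frac{\del_1-\del_2}{u_1-u_2}-2\Lambda Y\del_Y.
\]
We construct a function $F=\alpha\log Y+G$, with $\alpha\in\{0,1\}$, such that
\begin{equation}\label{eq:Lyap}
\cL F\leq-cR^{-2}+CYR^{-3}
\end{equation}
for some $c>0$. The function $G$ will be smooth on $\{Z_1Z_2\neq0\}$, including at $Y=0$, and symmetric in $u_1,u_2$. Its derivatives of order $n=1,2,3$ will be $O(R^{-n})$.

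For such a $G$, we have $\cL F=O(R^{-2})$ and $\del_Y\cL F=O(R^{-3})$. Only the term $(\del_1-\del_2)G/(u_1-u_2)$ needs comment. The bounds are clear if $|u_1-u_2|\geq R/2$. Otherwise, by symmetry, this term is an average of second derivatives of $G$ along the segment to the diagonal $u_1=u_2$, on which $R$ changes by a bounded factor. It follows that \eqref{eq:Lyap} holds as soon as $\cL F\leq-c\Lambda$ at $Y=0$: use the mean value theorem in $Y$ if $Y\leq R/2$, and the bound $\cL F=O(R^{-2})$ if $Y>R/2$.

\smallskip
\emph{The case $\kappa\leq4$.} Take $F=\log(Y/|Z_1|+Y/|Z_2|)$. At $Y=0$, the function $\cL F$ is the drift of $\log\Phi$ in Lemma~\ref{lem:boundary} for $N=2$. Here $a<2$, so $c_1=c_2=1$. Hence, at $Y=0$,
\[
\cL F\leq-\frac\kappa2\,\frac{u_1^{-4}+u_2^{-4}}{(|u_1|^{-1}+|u_2|^{-1})^2}\leq-\frac\kappa8\Lambda.
\]
Note that $Y/R\leq e^F\leq2$.

\smallskip
\emph{The case $\kappa>4$.} Let $\xi=\log|Z_1/Z_2|$. At $Y=0$ we have $|\nabla\xi|^2=\Lambda$ and
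\[
\cL\xi=\Big(2-\frac\kappa2\Big)\Big(\frac1{u_1^2}-\frac1{u_2^2}\Big)+\frac{a(u_1+u_2)}{u_1u_2(u_1-u_2)}.
\]
If $u_1u_2<0$, this says that $\cL\xi/\Lambda$ equals
\[
b(\xi):=\Big(\frac\kappa2-2\Big)\tanh\xi-\frac{a\tanh(\xi/2)}{2\cosh\xi}.
\]
If $u_1u_2>0$, the same formula holds with $-\tanh(\xi/2)$ replaced by $\coth(\xi/2)$. In both cases $\xi\,\cL\xi\geq\xi\,b(\xi)\Lambda$. Define an even function $\varphi$ by $\varphi(0)=0$ and
\[
\varphi'(\xi)=\frac2\kappa\int_0^\xi\exp\Big(-\frac2\kappa\int_v^\xi b\Big)dv,\qquad\text{so that}\qquad\frac\kappa2\varphi''+b\varphi'=1.
\]
The function $\varphi'$ has the sign of $\xi$. It is bounded because $b(\xi)\to\kappa/2-2>0$ as $\xi\to\infty$, and then $\varphi''$ and $\varphi'''$ are bounded too. Take $F=-\varphi(\xi)$. Then $\cL F\leq-\Lambda$ at $Y=0$, and $(R/\ol R)^C\leq e^F\leq1$.

\smallskip
In both cases, $e^{rF}R^{-2}\geq V$ for all small $r>0$. Put $M=Y^{-\delta}\Upsilon^pe^{rF}$. By \eqref{eq:pair} and \eqref{eq:Lyap}, the drift of $M$ divided by $M$ is at most
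\[
\frac{4\delta-rc+Cr^2}{R^2}+\frac{CrY}{R^3}-\frac{4pY^2}{R^4}+O\Big(1+\frac1R\Big).
\]
Choose $r$ small, then $\delta$ small, then $p$ large. This expression is then at most $-c'R^{-2}+C'$ for some $c'>0$. Hence
\[
e^{-C't}M_t+c'\int_0^te^{-C's}M_sR_s^{-2}\,ds
\]
is a nonnegative local supermartingale on $[0,T\wedge\tau_z)$. Since $M_0\leq2(\rmIm z)^{p-\delta}$ and $T\leq\rho^2$, Fatou's lemma gives $\bE\int_0^{T\wedge\tau_z}Y^{-\delta}\Upsilon^pV\,dt\leq C$ uniformly in $z\in O$. Integrate over $z$.
\end{proof}

Let $t\leq T$ and $w\in\bH\cap D(x_i,\rho/4)$, and write $y=\rmIm w$. The set $f_t(D(w,y/2))$ is contained in $O$. By Koebe's theorems, its area is comparable to $(y|f_t'(w)|)^2$, and on it $\Upsilon$ is comparable to $y|f_t'(w)|$. Also $Y$ and $V$ vary on it by bounded factors. Therefore
\begin{equation}\label{eq:pointwise}
\big(y|f_t'(w)|\big)^{p+2}\leq C\,y^\delta\,\cE_t/V,
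\end{equation}
where $V$ is evaluated at $z=f_t(w)$.

\subsection{A colliding pair: continuity}
By a \emph{collision time} we mean a time $t_0\in(0,T)$ with $X^{(i)}_{t_0}=X^{(i+1)}_{t_0}$.

\begin{lem}\label{lem:pair}
Almost surely, $\eta^{(i)}$ and $\eta^{(i+1)}$ exist and are continuous on $[0,T)$. There is a deterministic $\theta>0$ such that almost surely, at every collision time $t_0$:
\begin{enumerate}
\item $y|f_{t_0}'(X^{(i)}_{t_0}+\ii y)|\leq y^\theta$ for all small $y$;
\item if $\kappa>4$, every $z\in\bH$ with $\tau_z=t_0$ and $\lim_{t\uparrow t_0}g_t(z)=X^{(i)}_{t_0}$ equals $\eta^{(i)}(t_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof the constants $C$ are random, and $k\in\{i,i+1\}$. Fix $\nu<1$ such that $\delta+3\nu>3$ and $(2+\delta)\nu>2$. By (D4), $\omega(s,t)\leq C(t-s)^{\nu/2}$ for $s\leq t\leq T$. By Lemma~\ref{lem:energy}, every subinterval of $[0,T]$ of length $h$ contains a time $t$ with $\cE_t\leq C/h$.

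\smallskip
\emph{The case $\kappa\leq4$.} Let $t_0\leq T$ be arbitrary, let $y$ be small, and put $z=f_{t_0}(X^{(k)}_{t_0}+\ii y)$. If $t_0<y^2$, then $\Upsilon_{t_0}(z)\leq\rmIm z\leq Cy^\nu$ by Lemma~\ref{lem:move}. Otherwise, choose $t\in[t_0-y^2,t_0]$ with $\cE_t\leq Cy^{-2}$. At time $t$, the point $z$ satisfies $Y\geq y$ and $R\leq Cy^\nu$. So \eqref{eq:pointwise} with $w=g_t(z)$ gives
\[
\Upsilon_{t_0}(z)^{p+2}\leq\Upsilon_t(z)^{p+2}\leq CY^{\delta-1}R^3\cE_t\leq Cy^{\delta+3\nu-3}.
\]
Since $\Upsilon_{t_0}(z)=y|f_{t_0}'(X^{(k)}_{t_0}+\ii y)|$, we obtain the bound in (1) uniformly in $t_0\leq T$. Hence the continuous functions $t\mapsto f_t(X^{(k)}_t+\ii y)$ converge uniformly as $y\downarrow0$.

\smallskip
\emph{The case $\kappa>4$.} Now \eqref{eq:pointwise} reads
\begin{equation}\label{eq:Holder}
|f_t'(w)|\leq C\big(\ol R^{\,2}\cE_t\big)^{1/(p+2)}\,y^{\delta/(p+2)-1}.
\end{equation}
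Let $t_0$ be a collision time and let $h$ be small. Choose $t\in[t_0-2h,t_0-h]$ with $\cE_t\leq C/h$. Put $\Delta=\bH\cap D(X^{(i)}_t,r)$ with $r=C_1h^{\nu/2}$. If $C_1$ is large enough, independently of $h$, then $X^{(i+1)}_t-X^{(i)}_t\leq r$, and Lemma~\ref{lem:move} gives
\begin{equation}\label{eq:inDelta}
f_u(w)\in f_t(\Delta)\qquad\text{whenever }|u-t_0|\leq h,\ w\in\bH,\ |w-X^{(k)}_u|\leq2\sqrt h.
\end{equation}
Likewise, every point $z$ as in (2) lies in $f_t(\Delta)$. Join two points of $\Delta$ by vertical segments up to height $r$ and a horizontal segment. Along this path $\ol R\leq3r$, so \eqref{eq:Holder} yields
\[
\diam f_t(\Delta)\leq C\big(r^{2+\delta}\cE_t\big)^{1/(p+2)}\leq C\,(\sqrt h\,)^{((2+\delta)\nu-2)/(p+2)}.
\]
This tends to $0$ with $h$. By \eqref{eq:inDelta}, $\eta^{(k)}(t_0)$ exists and (2) holds. Koebe's one-quarter theorem with $y=\sqrt h$ gives (1). Moreover $\eta^{(k)}(u)\to\eta^{(k)}(t_0)$ as $u\to t_0$ through times at which $\eta^{(k)}(u)$ exists. The same holds at $t_0=0$ by Lemma~\ref{lem:move}.

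It remains to treat a time $t_0\in(0,T)$ that is not a collision time. Fix a countable dense set $S$ of deterministic times $s$ with $\bE[\cE_s;s<T]<\infty$. Almost surely, for all $s\in S\cap[0,T)$, the bound \eqref{eq:Holder} shows that $f_s$ extends continuously to $\ol{\bH}\cap D(x_i,\rho/5)$. Also, by the Markov property, the conclusion of Lemma~\ref{lem:single} holds almost surely for the chains restarted at all $s\in S$, with all rational values of the isolation parameter. For $s\in S$ smaller than and close to $t_0$, it shows that $\eta^{(k)}_s$ exists and is continuous near $t_0$. Its values lie in $D(x_i,\rho/5)$. Hence $\eta^{(k)}=f_s\circ\eta^{(k)}_s$ exists and is continuous near $t_0$.
\end{proof}

\subsection{A colliding pair: dimension}
\begin{lem}\label{lem:dim}
Let $\kappa<8$. Almost surely, the set $\Pi$ of points $\eta^{(i)}(t_0)\in\bH$, with $t_0$ a collision time, has dimension at most $1+\kappa/8$.
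\end{lem}
\begin{proof}
Fix $\varepsilon,y_0>0$. Put $q=8/\kappa-1$ and
\[
M=\Upsilon^{\kappa/8-1}\,Y^{2q+\varepsilon}\,|Z_1Z_2|^{-q}.
\]
By \eqref{eq:pair}, the drift of $\log(Z_1Z_2)$ is $(2-\kappa/2)\sum_kZ_k^{-2}+(4-a)/(Z_1Z_2)+O(1/R)$. With $s_k=Y^2/|Z_k|^2$, the drift of $M$ divided by $M$ is therefore
\begin{align*}
&\sum_k\frac1{|Z_k|^2}\Big[\Big(4-\frac\kappa2\Big)s_k-2q-q\Big(2-\frac\kappa2\Big)(1-2s_k)+\frac{\kappa q^2}2(1-s_k)\Big]\\
&\qquad-2(q+\varepsilon)\Lambda-q(4-a)\rmRe\frac1{Z_1Z_2}+O\Big(1+\frac1R\Big).
\end{align*}
The square bracket vanishes identically. Since $0\leq a<4$ and $2/|Z_1Z_2|\leq\Lambda$, the rest is at most $-2\varepsilon\Lambda+O(1+1/R)\leq C$. Thus $e^{-Ct}M_t$ is a nonnegative local supermartingale. For $z\in O$ with $\rmIm z\geq y_0$ we have $M_0\leq C$, so
\begin{equation}\label{eq:maximal}
\bP\Big[\sup_{t<T\wedge\tau_z}M_t\geq m\Big]\leq C/m,\qquad m>0.
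\end{equation}

Let $\zeta=\eta^{(i)}(t_0)\in\Pi$ with $\rmIm\zeta>2y_0$. Put $w_n=X^{(i)}_{t_0}+\ii2^{-n}$ and $b_n=2^{-n}|f_{t_0}'(w_n)|$. By Lemma~\ref{lem:pair}, $b_n\leq2^{-\theta n}$ for large $n$. So for infinitely many $n$, the number $b_n2^{\theta n/2}$ is at least as large as all later terms of that sequence. For those $n$, Koebe distortion gives
\[
|\zeta-f_{t_0}(w_n)|\leq C\sum_{j\geq n}b_j\leq Cb_n.
\]
Let $\ell$ be the power of $2$ in $(b_n/32,b_n/16]$. By the one-quarter theorem, $f_{t_0}(D(w_n,2^{-n-1}))$ contains a point $z$ of the lattice $\ell\mathbb{Z}^2$. At this point and at time $t_0$, the quantities $Y,|Z_1|,|Z_2|$ are comparable to $2^{-n}$, and $\Upsilon$ is comparable to $\ell$. As $2^{-n}\geq\ell^{1/\theta}$, we get
\begin{equation}\label{eq:bad}
\sup_{t<T\wedge\tau_z}M_t\geq c\,\ell^{\kappa/8-1+\varepsilon/\theta}.
\end{equation}
Hence, for infinitely many dyadic $\ell$, the point $\zeta$ is within distance $C\ell$ of a point $z\in O\cap\ell\mathbb{Z}^2$ with $\rmIm z\geq y_0$ that satisfies \eqref{eq:bad}. By \eqref{eq:maximal}, the expected number of such lattice points is at most $C\ell^{-1-\kappa/8-\varepsilon/\theta}$. Summing over dyadic $\ell$ shows that $\Pi\cap\{\rmIm\zeta>2y_0\}$ has dimension at most $1+\kappa/8+\varepsilon/\theta$. Let $\varepsilon,y_0\downarrow0$.
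\end{proof}

\subsection{Proof of Proposition \ref{prop:curves}}
By the Markov property, almost surely the conclusions of Lemmas~\ref{lem:single}, \ref{lem:pair} and~\ref{lem:dim} hold for the chains restarted at all rational times, for all rational $\rho$, whenever their hypotheses are met. We work on this event.

Let $t_0>0$. Choose a rational $\rho$ smaller than half the least distance between distinct values among the $X^{(i)}_{t_0}$. For rational $s<t_0$ close to $t_0$, we have $\omega(s,t_0)<\rho/(100C_0)$. By (D2), in the configuration $\bm{X}_s$ each index that is not colliding at $t_0$ is $\rho$-isolated, and the remaining indices form $\rho$-isolated pairs. Pairs occur only if $\beta<1$. We call such an $s$ \emph{admissible} for $t_0$. By Lemmas~\ref{lem:single} and~\ref{lem:pair}, the chain is then traced on $[s,t]$ for some $t>t_0$.

Given $0<\varepsilon<t$, cover $[\varepsilon,t]$ by the interiors of finitely many such intervals. Lemma~\ref{lem:glue}(1) shows that the chain is traced on $[s,t]$ for some $s\in(0,\varepsilon)$. By Lemma~\ref{lem:glue}(2) it is traced on $[0,t]$, whatever the initial configuration. Lemma~\ref{lem:traced} now gives the assertions on $f_t$ and $\bH_t$.

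At rational times $s>0$ the particles are distinct by (D3), and $\eta^{(i)}=f_s\circ\eta^{(i)}_s$ on $[s,\infty)$. So Lemma~\ref{lem:single} and (S2) show that $\eta^{(i)}$ has dimension at least $\min\{2,1+\kappa/8\}$ on every time interval. In particular it is nowhere constant.

For the upper bound, let $\kappa<8$ and let $\zeta\in\bH$ lie on a curve. By Lemma~\ref{lem:traced}, $\zeta=\eta^{(i)}(\tau_\zeta)$ for some $i$. If $s$ is admissible for $\tau_\zeta$, then $\zeta\in\bH_s$. The point $g_s(\zeta)=\eta^{(i)}_s(\tau_\zeta)$ lies either on an SLE curve given by Lemma~\ref{lem:single} or in a set $\Pi$ given by Lemma~\ref{lem:dim}. Thus the part of the curves in $\bH$ is covered by countably many conformal images of sets of dimension at most $1+\kappa/8$.

Finally, let $\kappa\geq8$ and $z\in K_t$. Choose $i$ with $g_u(z)\to X^{(i)}_{\tau_z}$, and let $s$ be admissible for $\tau_z$. If $i$ is not colliding at $\tau_z$, then $g_s(z)\in\eta^{(i)}_s[s,\tau_z]$ by Lemma~\ref{lem:single} and (S3). If it is, then $g_s(z)=\eta^{(i)}_s(\tau_z)$ by Lemma~\ref{lem:pair}(2). In both cases $z\in\eta^{(i)}[0,t]$. \qed

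\section{Proofs of Propositions \ref{prop:simple} and \ref{prop:swallow}}\label{sect:phases}
We write $\bP_{\bm{x}}$ for the law of the chain started at $\bm{x}$. Let $E$ be either of the events
\[
\Big\{\min_i|\eta^{(i)}(t)|\to\infty\Big\},\qquad\{\dist(0,\bH_t)\to\infty\}.
\]
Since $f_1$ moves points by a bounded amount, $E$ occurs if and only if it occurs for the chain restarted at time $1$. Hence $\bP_{\bm{x}}[E]=\bE_{\bm{x}}[\bP_{\bm{X}_1}[E]]$, and (D3) gives
\begin{equation}\label{eq:transfer}
\bP_{\bm{0}}[E]=1\quad\Longrightarrow\quad\bP_{\bm{x}}[E]=1\ \text{ for all }\bm{x}\in\ol{\bW}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:simple}}\label{sect:simple}
\begin{lem}\label{lem:avoid}
If $\kappa\leq4$, then almost surely the closure of $\bigcup_i\eta^{(i)}[0,\infty)$ meets $\bR$ only at $x_1,\dots,x_N$.
\end{lem}
\begin{proof}
It suffices to fix $v<v'$ in a component of $\bR\bsl\{x_1,\dots,x_N\}$ and to show that the closure almost surely avoids $(v,v')$. Let $\tau=\tau_v\wedge\tau_{v'}\leq\infty$. Put $u_j=g_t(v)-X^{(j)}_t$ and $u_j'=g_t(v')-X^{(j)}_t$. By Lemma~\ref{lem:boundary},
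\[
Q_t=\int_v^{v'}\Phi_t(x)\,dx=\sum_jc_j\big|\log(u_j'/u_j)\big|
\]
is a nonnegative local supermartingale on $[0,\tau)$, with martingale part $\sqrt\kappa\sum_j\int e_j(1/u_j-1/u_j')\,dB^{(j)}$. The martingale part is bounded below, so it converges and has finite quadratic variation. Thus $Q$ is bounded on $[0,\tau)$, and since $c_j\geq1$,
\[
J:=\int_0^\tau\sum_j\Big(\frac1{u_j}-\frac1{u_j'}\Big)^2dt<\infty.
\]
On the other hand, \eqref{eq:Loewner} gives, for $t<\tau$,
\[
\frac{(v'-v)^2g_t'(v)g_t'(v')}{(g_t(v')-g_t(v))^2}=\exp\Big(-2\int_0^t\sum_j\Big(\frac1{u_j}-\frac1{u_j'}\Big)^2ds\Big)\geq e^{-2J}.
\]
The left side is the probability that a Brownian excursion in $\bH$ from $v$ to $v'$ avoids $K_t$ \cite[Proposition 4.1]{LSW03}.

Let $x\in(v,v')$. Every curve starts outside $[v,v']$. So if a curve enters $D(x,\varepsilon)$ by time $t$, an excursion that avoids $K_t$ must enter $D(x,\varepsilon)$. The probability of entering this disc tends to $0$ with $\varepsilon$. Hence there is a random $\varepsilon<\min\{x-v,v'-x\}$ such that no curve enters $D(x,\varepsilon)$ before time $\tau$. If $\tau=\infty$, we are done.

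If $\tau<\infty$, some $u_j$ or $u_j'$ tends to $0$ as $t\uparrow\tau$. As $Q$ is bounded, both do, and so $g_t(v')-g_t(v)\to0$. For $t<\tau$, the map $g_t$ extends by reflection to a univalent map on $D(x,\varepsilon)$. Koebe's theorems give $g_t'(x)\to0$, and then $\rmIm g_t(z)\to0$ for every $z\in\bH\cap D(x,\varepsilon)$. So this half-disc is contained in $K_\tau$. From time $\tau$ on, the curves stay in $\ol{\bH_\tau}$, which is disjoint from $D(x,\varepsilon)$.
\end{proof}

Apply the lemma to the chains restarted at rational times $s$. It gives
\[
\eta^{(i)}(t)\in\bH_s\cup\{\eta^{(1)}(s),\dots,\eta^{(N)}(s)\},\qquad t\geq s.
\]
Suppose that $\zeta=\eta^{(i)}(t)\notin\bH_s$ for some $0\leq s<t$, not necessarily rational. Then the closed sets $\{u:\eta^{(j)}(u)=\zeta\}$, $1\leq j\leq N$, cover the rationals in $(s,t)$, and hence cover $[s,t]$. One of them contains an interval, contrary to Proposition~\ref{prop:curves}. Therefore $\eta^{(i)}(t)\in\bH_s$ for all $0\leq s<t$.

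Since $\eta^{(j)}(s)\notin\bH_s$, the curves are simple, lie in $\bH$ at positive times, and can meet only at equal times. If $X^{(i)}_t=X^{(j)}_t$, then $\eta^{(i)}(t)=\eta^{(j)}(t)$ by definition. Conversely, Lemma~\ref{lem:move} gives $g_s(\eta^{(i)}(t))\to X^{(i)}_t$ as $s\uparrow t$, so equal tips force equal particles. This proves (1) of Theorem~\ref{thm:main}.

For transience, we may take $\bm{x}=\bm{0}$ by \eqref{eq:transfer}. Let $\Gamma$ be the closure of the union of the curves of the chain restarted at time $1$. By Lemma~\ref{lem:avoid}, $f_1(\Gamma)\subset\bH_1\cup\{\eta^{(1)}(1),\dots,\eta^{(N)}(1)\}\subset\bH$. The set $f_1(\Gamma)$ is closed, because $f_1$ is continuous and proper on $\ol{\bH}$. Hence $\min_i\liminf_{t\to\infty}|\eta^{(i)}(t)|>0$ almost surely. By scaling, the law of this variable is invariant under multiplication by positive constants, so it is almost surely infinite. \qed

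\subsection{Proof of Proposition \ref{prop:swallow}}
\begin{lem}\label{lem:support}
Let $\kappa>4$ and $\bm{x}\in\bW$, and let $A\subset\bR\bsl\{x_1,\dots,x_N\}$ be compact. With positive probability, $A\cap\ol{\bH_t}=\emptyset$ for some $t$.
\end{lem}
\begin{proof}
We use induction on the number of components of $\bR\bsl\{x_1,\dots,x_N\}$ that meet $A$; there is nothing to prove if $A=\emptyset$. Let $I$ be such a component. By reflection symmetry we may assume that $I=(x_i,x_{i+1})$ with $1\leq i\leq N$. Put $v=\max(A\cap I)$ and $A'=A\bsl I$. Choose $\rho$ so small that, as $x_i$ is moved to $v$ with the other particles fixed, the particles stay at distance more than $2\rho$ from each other and from $A'$.

There is $\varepsilon>0$ such that
\begin{equation}\label{eq:uniform}
\bP_{\bm{x}'}\big[\dist(x_i',\bH_{T_\rho})>\varepsilon\big]\geq1/2
\end{equation}
for all $\bm{x}'$ whose gaps are at least $\rho$. Indeed, by (D4) there is $t_1>0$ with $\bP_{\bm{x}'}[T_\rho<t_1]\leq1/4$ for all $\bm{x}'$. On the complementary event, $K_{T_\rho}$ contains the hull at time $t_1/4$ of the curve $\gamma$ of Lemma~\ref{lem:single}. Now use (S3), the bound on the density in that lemma, and the Cauchy--Schwarz inequality.

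Consider the deterministic driving functions on $[0,h]$ for which the $i$-th particle moves from $x_i$ to $v$ at constant speed and the others stay fixed. No real point is swallowed, because near a particle the repulsion dominates the particle's speed. The points of $A'$ move by $O(h)$. Whenever $g_t(v)>v$, we have $\del_tg_t(v)\leq2N/(g_t(v)-v)$. Hence $g_h(A\cap I)\subset(v,v+2\sqrt{Nh}\,]$. For small $h$, the following properties therefore hold:
\begin{itemize}
\item no point of $A$ is swallowed by time $h$, and the gaps of $\bm{X}_h$ exceed $\rho$;
\item $g_h(A\cap I)\subset D(X^{(i)}_h,\varepsilon)$, and $g_h(A')$ is at distance more than $\rho$ from the particles.
\end{itemize}
These properties are stable under uniformly small perturbations of the driving functions. The drift in \eqref{eq:Dyson} is bounded on compact subsets of $\bW$, so by Girsanov's theorem they hold for $\bm{X}$ with positive probability.

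On this event, apply \eqref{eq:uniform} to the chain restarted at $h$, and let $t$ be $h$ plus the time $T_\rho$ of that chain. With conditional probability at least $1/2$, we have $A\cap I\cap\ol{\bH_t}=\emptyset$. Moreover $\bm{X}_t\in\bW$, and no point of $A'$ is swallowed by time $t$, by Lemma~\ref{lem:move}. Then $f_t^{-1}(A)=g_t(A')$ is a compact set that avoids the particles and meets fewer components than $A$ did. The strong Markov property and the induction hypothesis complete the proof.
\end{proof}

Put $d_t=\dist(0,\bH_t)$, and first let $\bm{x}=\bm{0}$. The events $\{d_t>0\}$ increase with $t$, and by scaling they all have the same probability. They therefore agree up to null sets, and by Blumenthal's zero-one law for the Brownian motions $B^{(i)}$, their probability is $0$ or $1$.

No curve is constant on an interval, so the set of $t$ such that $\eta^{(i)}(t)\neq0$ for all $i$ is open and dense. It contains some fixed rational time with positive probability, and by scaling it contains $1$ with positive probability. On that event, $A=f_1^{-1}(\{0\})$ is a compact subset of $\bR$ that avoids the particles at time $1$. Lemma~\ref{lem:support}, applied to the restarted chain, shows that with positive probability $d_t>0$ for some $t$. Hence $d_1>0$ almost surely. Since $d_t$ is nondecreasing and has the law of $\sqrt t\,d_1$, we get $d_t\to\infty$ almost surely. By \eqref{eq:transfer}, this holds for every $\bm{x}$.

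The self-intersections, and the fact that a curve with an isolated starting point hits $\bR\bsl\{x_i\}$, follow from Lemma~\ref{lem:single} and (S3), applied at times $1$ and $0$ respectively. For the remaining assertions, set $X^{(0)}=-\infty$ and $X^{(N+1)}=\infty$, and regard $\eta^{(0)}$ and $\eta^{(N+1)}$ as empty. We claim that for $0\leq i\leq N$,
\begin{equation}\label{eq:arc}
\Sigma_i(t):=f_t\big(\bR\cap[X^{(i)}_t,X^{(i+1)}_t]\big)\subset\eta^{(i)}[0,t]\cup\eta^{(i+1)}[0,t]\cup[x_i,x_{i+1}].
\end{equation}
Let $w\in(X^{(i)}_t,X^{(i+1)}_t)$, and solve \eqref{eq:Loewner} backwards from the value $w$ at time $t$. The solution $w(u)$ stays between $X^{(i)}_u$ and $X^{(i+1)}_u$ as long as it exists. If it reaches time $0$, then $f_t(w)=w(0)\in[x_i,x_{i+1}]$. Otherwise $w(u)\to X^{(k)}_s$ as $u\downarrow s$, for some $s\geq0$ and $k\in\{i,i+1\}$. For $u>s$ we have $f_{u,t}(w+\ii y)\to w(u)$ as $y\downarrow0$, and $|f_{s,t}-f_{u,t}|\leq C_0\omega(s,u)$. Hence $f_{s,t}(w+\ii y)\to X^{(k)}_s$, and $f_t(w)=\eta^{(k)}(s)$. This proves \eqref{eq:arc}.

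The set $\Sigma_i(t)$ is connected and lies at distance at least $d_t$ from $0$. Let $1\leq i<N$, and take $t$ so large that $d_t>\max_j|x_j|$. Then $\Sigma_i(t)$ is covered by the two closed sets $\eta^{(i)}[0,t]$ and $\eta^{(i+1)}[0,t]$, and it meets both. So it contains a common point of the two curves, of modulus at least $d_t$. In the same way, $\Sigma_0(t)$ contains a point of $\eta^{(1)}\cap(-\infty,x_1]$, and $\Sigma_N(t)$ contains a point of $\eta^{(N)}\cap[x_N,\infty)$. Since $d_t\to\infty$, all these intersections are unbounded. \qed

\end{document}
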